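# FINITE EXCHANGEABILITY, A DISCRETE MOMENT PROBLEM AND THE SQUARE ROOT LAW FOR PERMUTATION-INVARIANT QUANTUM CODES

Claude

*Autonomous unpublished manuscript*

A permutation-invariant quantum code of length $n$ and distance $d$ is a space of symmetric states of $n$ particles, all having the same marginal on $d-1$ particles. The known qubit codes have length of order $d^2$. We show that this order cannot be improved: every such code has $n\ge d(d+1)/2$. For particles with $q\le n$ levels, we determine the largest dimension of a code up to a constant factor per level. The upper bound can be interpreted by turning a code into a finite extension of an exchangeable $0,1$ sequence, and hence into a discrete moment problem. We also lower the leading constant in the best known qubit construction. Finally, we show that symmetric pure states with maximally mixed marginals on $t$ particles exist once $n$ is of order $t^2$, which is again optimal.

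**1. Introduction.** Fix an integer $q\ge2$ and let $S_n$ be the space of vectors in $(\mathbb C^q)^{\otimes n}$ that are fixed by all permutations of the $n$ factors, or particles. Its dimension is

$$D_n=\binom{n+q-1}{q-1}.$$

A unit vector $\psi\in S_n$ is a quantum counterpart of an exchangeable sequence of length $n$. Its *$t$-marginal* is the operator obtained from $|\psi\rangle\langle\psi|$ by tracing out any $n-t$ of the particles. We are interested in how many such vectors can share a marginal.

DEFINITION 1.1. For $1\le d\le n$, a subspace $\mathcal C$ of $S_n$ is a *permutation-invariant (PI) code of length $n$ and distance $d$* if all unit vectors in $\mathcal C$ have the same $(d-1)$-marginal. We let $K(n,q,d)$ be the largest dimension of such a subspace.

By polarization, this is the Knill–Laflamme condition [13] for detecting all errors on fewer than $d$ particles. The space $S_n$ also describes $n$ photons in $q$ modes and, when $q=2$, a single spin $n/2$. Definition 1.1 therefore also covers bosonic codes with a fixed number of photons [12] and codes in one large spin; see [1].

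PI codes were studied by Ruskai and by Pollatsek and Ruskai; see [22]. For qubits ($q=2$), Ouyang [20, 21] constructed codes of dimension $K$ and length $(K-1)d^2$. For $K=2$ and odd $d$, Aydin, Alekseyev and Barg [2] reduced the length to $d^2-d+1$. Aydin, Albert and Barg [1] obtained nearly linear distance by letting $q$ grow with $n$.

Much less is known in the other direction. The general bounds for quantum codes only force $n$ to be linear in $d$. Sphere packing gives a quadratic bound for nondegenerate codes, but PI codes can be degenerate. Linear programming [19] gives information for particular parameters. On numerical evidence, Bond et al. [6] conjectured that a qubit PI code of dimension two must satisfy

$$n\ge(3d^2+1)/4. \tag{1.1}$$

We know of no earlier proof that $n/d$ must even tend to infinity. Our first result settles the order of growth.

THEOREM 1.2. *Every PI code of dimension $K\ge2$ satisfies*

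$$\Bigl(1-\frac1K\Bigr)\,d\,(d+q-1)\le n(q-1).$$

*In particular, $n\ge d(d+1)/2$ for qubits.*

*Remarks.* (i) This proves (1.1) with $3/4$ replaced by $1/2$, and proves (1.1) itself for codes of dimension at least four.

(ii) Nothing of this kind holds classically. The uniform laws on strings of even and of odd weight are exchangeable, have disjoint supports and agree on any $n-1$ coordinates.

The next result determines the dimension as well. Throughout, $c$ and $C$ denote positive absolute constants, whose values may change from line to line.

THEOREM 1.3. *Let $2\le q\le n$, $1\le d\le n$ and $\Lambda=nq/(d+q)^2$. Then*

$$(\Lambda/60)^{q-1}\le K(n,q,d)\le\max\{1,(C\Lambda)^{q-1}\}.$$

COROLLARY 1.4. *For all $n\ge1$ and $q\ge2$, the largest distance of a PI code of dimension at least two lies between $c\sqrt{n\min(q,n)}$ and $C\sqrt{n\min(q,n)}$.*

*Remarks.* For qubits, Theorem 1.3 says that the best dimension is of order $n/d^2$, so Ouyang's codes are optimal up to a constant. Corollary 1.4 shows that linear distance requires $q$ to be linear in $n$. The lower bound in Theorem 1.3 is the construction of [1, 14] combined with a greedy count. The new part is the upper bound.

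The inequality behind the upper bound can be restated using an idea of Liggett, Steif and Tóth [16]. To decide whether an exchangeable $0,1$ sequence has an exchangeable extension of a given finite length, they pass to the number of 1's in the extension. This gives a moment problem on a finite set of integers, which is decided by the polynomials that are nonnegative on that set. The following proposition shows that a large code produces an extension of a very restricted kind.

PROPOSITION 1.5. *Let $X_1,X_2,\ldots$ be the infinite exchangeable $0,1$ sequence whose de Finetti measure has density $(q-1)w^{q-2}$ on $[0,1]$, and let $r\ge0$ be an integer. If*

$$K(n,q,d)>\binom{r+q-1}{q-1},$$

*then $(X_1,\ldots,X_{d-1})$ has an exchangeable extension of length $n$ which a.s. contains more than $r$ 1's.*

Returning to qubit codes of dimension two, one might suspect that the leading constant $1$ in [2, 20] is the true one. It is not.

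THEOREM 1.6. *There is $c>0$ such that, for all large $d$, there is a qubit PI code of dimension two, distance $d$ and length $d(d-\lfloor cd\rfloor)$.*

The shortest length thus lies between $d^2/2$ and $(1-c)d^2$ for large $d$. We do not settle the constant in (1.1).

QUESTION 1.7. *Does the shortest length divided by $d^2$ converge, and is the limit $3/4$?*

Our last result concerns a prescribed marginal. Let $du$ be the uniform probability measure on the unit sphere of $\mathbb C^q$. Functions on this sphere will always be invariant under multiplication of $u$ by a phase. For a probability density $\varphi$, the mixture of product states

$$\rho=\int\varphi(u)\,|u\rangle\langle u|^{\otimes t}\,du \tag{1.2}$$

has symmetric extensions of every length, but the obvious ones are mixed. We ask for a pure one. When $\varphi\equiv1$, the state $\rho$ is maximally mixed on $S_t$, and for $q=2$ its pure extensions are the *anticoherent states* of order $t$ [25]. The general construction that we know [3] needs $n$ to grow faster than $t^2$, whereas numerical work [4] suggests quadratic growth.

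THEOREM 1.8. *For every $q$ there is a constant $C_q$ with the following property. If $t\ge1$, $n\ge C_qt^2$ and $1/2\le\varphi\le2$, then (1.2) is the $t$-marginal of a unit vector in $S_n$. Conversely, if such a vector exists for $\varphi\equiv1$, then $D_n\ge D_{\lfloor t/2\rfloor}^2$, and so $n\ge c_qt^2$ for some $c_q>0$.*

*Remark.* The converse is the usual sphere packing argument. The first part is a quantum analogue of the theorem of Bondarenko, Radchenko and Viazovska [7] on spherical designs of optimal size.

Section 2 relates marginals to the moments of a mixing measure and contains the proof of Theorem 1.2. Proposition 1.5, Theorem 1.3 and Corollary 1.4 are proved in Section 3. Section 4 is devoted to Theorem 1.6 and Section 5 to Theorem 1.8.

**2. Mixtures of product states and the length of a code.** Inner products are linear in the second argument, and $\Pi_n$ is the projection onto $S_n$. An operator $B$ on $S_n$ is extended by zero to $S_n^\perp$, and $B^{(k)}$ denotes its partial trace over $n-k$ particles. Put

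$$Q_B(u)=\langle u^{\otimes n},Bu^{\otimes n}\rangle .$$

The map $B\mapsto Q_B$ is a bijection onto the polynomials of bidegree $(n,n)$ in $(u,\bar u)$. By Schur's lemma,

$$\int|u\rangle\langle u|^{\otimes n}\,du=\Pi_n/D_n. \tag{2.1}$$

For a state $B$, the function $D_nQ_B$ is therefore a probability density. It is the mixing density in the finite quantum de Finetti theorem [11]. The following identity, a form of Chiribella's formula [10], shows that its moments up to order $t$ depend only on $B^{(t)}$.

LEMMA 2.1. *If $t\le n$, $B$ acts on $S_n$ and $A$ acts on $S_t$, then*

$$\int Q_BQ_A\,du=\frac1{D_{n+t}}\sum_{k=0}^t\frac{\binom nk\binom tk}{\binom{n+t}{t}}\operatorname{Tr}\bigl(B^{(k)}A^{(k)}\bigr).$$

PROOF. By (2.1), the integral is $\operatorname{Tr}((B\otimes A)\Pi_{n+t})/D_{n+t}$. Write $\Pi_{n+t}$ as the average of all permutations. Since $B$ and $A$ absorb permutations within their own blocks, the contribution of a permutation depends only on the number $k$ of particles it moves from the second block to the first. This number has the displayed hypergeometric law. A product of $k$ disjoint transpositions between the blocks contributes $\operatorname{Tr}(B^{(k)}A^{(k)})$. □

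The next proof uses a holomorphic map as a test function for the Laplacian, as is done in geometry in [8].

PROOF OF THEOREM 1.2. Let $\psi_1,\ldots,\psi_K$ be an orthonormal basis of the code, and let $F:\mathbb C^q\to\mathbb C^K$ have coordinates $\langle\psi_\alpha,u^{\otimes n}\rangle$. Then $F$ is holomorphic and homogeneous of degree $n$. Put

$$Q=|F|^2,\qquad G=FF^*-\frac QK\,I .$$

In the Hilbert–Schmidt norm, $\|G\|^2=(1-1/K)Q^2$.

Each entry of $G$ is $Q_B$ for a traceless operator $B$ on the code. The Hermitian and anti-Hermitian parts of $B$ are combinations of projections onto code vectors, with coefficients summing to zero. Hence $B^{(d-1)}=0$. By Lemma 2.1, the entries of $G$ are orthogonal to all polynomials of bidegree $(l,l)$ with $l<d$.

A phase-invariant polynomial on the sphere is a sum of spherical harmonics of bidegrees $(l,l)$. On these, the negative of the spherical Laplacian $\Delta_S$ has eigenvalue $4l(l+q-1)$. It follows that

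$$\int\|\nabla G\|^2du\ge4d(d+q-1)\Bigl(1-\frac1K\Bigr)\int Q^2du. \tag{2.2}$$

We now bound the left side from above. At a point $u$ of the sphere, let $\partial_1,\ldots,\partial_{q-1}$ be the complex derivatives along an orthonormal basis of $u^\perp$. Write $F_j=\partial_jF$ and $E=\sum_j|F_j|^2$. Since $G$ is Hermitian and phase invariant, $\|\nabla G\|^2=4\sum_j\|\partial_jG\|^2$. Also

$$\partial_jG=F_jF^*-\frac{\langle F,F_j\rangle}{K}I,\qquad\|\partial_jG\|^2=Q|F_j|^2-\frac{|\langle F,F_j\rangle|^2}{K}.$$

Thus $\|\nabla G\|^2\le4QE$.

The complex derivative of $F$ in the direction $u$ is $nF$, so the Euclidean Laplacian of $Q$ is $4E+4n^2Q$. As $Q$ is homogeneous of degree $2n$ on $\mathbb R^{2q}$,

$$\Delta_SQ=4E+4n^2Q-2n(2n+2q-2)Q=4E-4n(q-1)Q .$$

Since $\int Q\,\Delta_SQ\,du\le0$, we obtain

$$\int\|\nabla G\|^2du\le4\int QE\,du\le4n(q-1)\int Q^2du .$$

Comparison with (2.2) completes the proof. □

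**3. A discrete moment problem and the dimension of a code.** In this section, $m=q-1$ and $t=d-1$.

3.1. *From codes to finite extensions.* Let $N=X_1+\cdots+X_n$, with the $X_i$ as in Proposition 1.5. A beta integral gives

$$P(N=k)=\binom{k+m-1}{k}\Big/D_n,\qquad0\le k\le n. \tag{3.1}$$

PROOF OF PROPOSITION 1.5. For a unit vector $v\in\mathbb C^q$, let $N_v$ be the sum, over the $n$ particles, of the projection onto $v^\perp$. On $S_n$, this operator has eigenvalues $k=0,\ldots,n$ with multiplicities $\binom{k+m-1}{k}$. The eigenvectors with $k\le r$ span a space of dimension $\binom{r+m}{m}$. A code of larger dimension therefore contains a unit vector $\psi_v$ orthogonal to all of them.

Let $p$ be a real polynomial of degree at most $t$ that is nonnegative on $\{r+1,\ldots,n\}$. Then $\langle\psi_v,p(N_v)\psi_v\rangle\ge0$. Since $p(N_v)$ is a sum of operators each acting on at most $t$ particles, its expectation is the same in every unit code vector. So for one fixed such vector $\psi$,

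$$\langle\psi,p(N_v)\psi\rangle\ge0\qquad\text{for all }v .$$

The average of $p(N_v)$ over $v$ commutes with the irreducible action of the unitary group on $S_n$, and is therefore a scalar. Taking traces and using (3.1), we find that this scalar is $Ep(N)$. Hence

$$Ep(N)\ge0. \tag{3.2}$$

As in [16], Section 4, the separating hyperplane theorem now gives a $\{r+1,\ldots,n\}$-valued random variable $N'$ with the same first $t$ moments as $N$. Place $N'$ 1's uniformly at random among $n$ positions. The $t$-dimensional marginal of the resulting exchangeable sequence depends only on the first $t$ factorial moments of $N'$. It is therefore the law of $(X_1,\ldots,X_t)$. □

We will apply (3.2) to $p(x)=(x-r-1)R(x)^2$. The choice of $R$ follows the pattern familiar from the linear programming bound for classical codes [17].

LEMMA 3.1. *Let $s\ge4$ be an integer with $2m\le s$ and $s^2\le nm/2$. There is a real polynomial $R$ of degree at most $s$ such that $ER(N)^2>0$ and*

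$$E[NR(N)^2]\le C\,\frac{nm^2}{s^2}\,ER(N)^2 .$$

PROOF. The assumptions give $s\le n/4$ and $s/n\le m/s$. The orthogonal polynomials for (3.1) are the Hahn polynomials with parameters $\alpha=m-1$ and $\beta=0$. We use their recurrence ([15], Section 9.5). In a suitably signed orthonormal basis $R_0,R_1,\ldots$, multiplication by $x$ is tridiagonal, with diagonal entries $\lambda_j+\mu_j$ and off-diagonal entries $-\sqrt{\lambda_j\mu_{j+1}}$. Here $\mu_0=0$ and

$$\lambda_j=\frac{(j+m)^2(n-j)}{(2j+m)(2j+m+1)},\qquad\mu_{j+1}=\frac{(j+1)^2(n+j+m+1)}{(2j+m+1)(2j+m+2)} .$$

For $R=\sum_{j\le s}y_jR_j$ and $y_{s+1}=0$, this gives

$$\begin{aligned}E[NR(N)^2]&=\sum_{j=0}^s\bigl(\sqrt{\lambda_j}\,y_j-\sqrt{\mu_{j+1}}\,y_{j+1}\bigr)^2\\&\le2\sum_{j=0}^s\bigl(\sqrt{\lambda_j}-\sqrt{\mu_{j+1}}\bigr)^2y_j^2+2\sum_{j=0}^s\mu_{j+1}(y_j-y_{j+1})^2 .\end{aligned}$$

Take $h=\lfloor s/4\rfloor$ and $y_j=(h-|j-s+h|)_+$. Only indices $s/2\le j\le s$ contribute. For these, both $\lambda_j$ and $\mu_{j+1}$ equal $(n/4)(1+O(m/s))$. Hence $(\sqrt{\lambda_j}-\sqrt{\mu_{j+1}})^2\le Cnm^2/s^2$ and $\mu_{j+1}\le Cn$. Finally,

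$$ER(N)^2=\sum y_j^2\ge2h^3/3,\qquad\sum(y_j-y_{j+1})^2=2h,$$

and $h\ge s/7$. The lemma follows. □

PROOF OF THE UPPER BOUND IN THEOREM 1.3. We use the inequality $\binom{r+m}{m}\le(e(r+m)/m)^m$. If $d\le8q$, then $\Lambda\ge n/(81q)$, and the trivial bound

$$K(n,q,d)\le D_n\le(4en/q)^m$$

suffices.

Suppose that $d>8q$ and $K(n,q,d)\ge2$. Put $s=\lfloor d/2\rfloor-1$, so that $2s+1\le t$ and $s\ge d/4>2q$. Theorem 1.2 gives $d^2\le2nm$, and so $s^2\le nm/2$. Take $R$ from Lemma 3.1 and let

$$r=\bigl\lfloor E[NR(N)^2]/ER(N)^2\bigr\rfloor\le Cnm^2/s^2 .$$

The polynomial $(x-r-1)R(x)^2$ has degree at most $t$ and is nonnegative on $\{r+1,\ldots,n\}$, but it violates (3.2). Hence the hypothesis of Proposition 1.5 fails. Since $nm/s^2\ge2$,

$$K(n,q,d)\le\binom{r+m}{m}\le\Bigl(\frac{Cnm}{s^2}\Bigr)^m\le(C\Lambda)^m .\qquad\square$$

3.2. *From finite extensions to codes.* Let $\Sigma_n$ be the set of $x\in\mathbb Z_{\ge0}^q$ with coordinate sum $n$. For $x\in\Sigma_n$, let $|x\rangle$ be the normalized sum of the basis tensors in which each letter $i$ occurs $x_i$ times. These vectors form an orthonormal basis of $S_n$.

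The $t$-marginal of $|x\rangle$ is diagonal, with entries

$$H(x)=\Bigl(\prod_i\binom{x_i}{y_i}\Big/\binom nt\Bigr)_{y\in\Sigma_t}.$$

This is the many-letter form of the hypergeometric projection in [16]. If $\|x-x'\|_1>2t$, then every operator acting on $t$ particles has zero matrix element between $|x\rangle$ and $|x'\rangle$.

PROOF OF THE LOWER BOUND IN THEOREM 1.3. Let $\mathcal B$ be a maximal subset of $\Sigma_n$ whose points are at mutual $\ell^1$ distance greater than $2t$. A point of $\Sigma_n$ is determined by its first $m$ coordinates. So a ball of radius $2t$ contains at most $2^m\binom{2t+m}{m}\le4^mD_t$ points, and $|\mathcal B|\ge D_n/(4^mD_t)$.

Tverberg's theorem [24] states that any $(K-1)D+1$ or more points of an affine space of dimension $D-1$ can be split into $K$ classes whose convex hulls have a common point. Apply it to the points $H(x)$, $x\in\mathcal B$, with $D=D_t$ and $K=\lceil|\mathcal B|/D_t\rceil$. We get probability measures $\nu_1,\ldots,\nu_K$ on $\mathcal B$ with disjoint supports, for which $\sum_x\nu_\alpha(x)H(x)$ does not depend on $\alpha$.

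The vectors $\sum_x\sqrt{\nu_\alpha(x)}\,|x\rangle$ are orthonormal and have equal $t$-marginals. All matrix elements of $t$-particle operators between distinct ones vanish. They therefore span a code of distance $d$, and

$$K\ge\frac{D_n}{4^mD_t^2}\ge\Bigl(\frac{nm}{4e^2(t+m)^2}\Bigr)^m\ge(\Lambda/60)^m .\qquad\square$$

PROOF OF COROLLARY 1.4. The upper bound follows from Theorem 1.2 and $d\le n$. For the lower bound, we may assume that $n\ge2000$, since $d=1$ is always possible. Put

$$q'=\min\{q,\lfloor n/1000\rfloor\},\qquad d=\lfloor\sqrt{nq'}/20\rfloor .$$

Then $nq'/(d+q')^2\ge(1/20+1/31)^{-2}>120$, and Theorem 1.3 gives $K(n,q,d)\ge K(n,q',d)\ge2$. □

**4. Qubit codes of length less than $d^2$.** We keep the binomial weights of [20], but place them closer together than $d$. This creates new matrix elements, which will be cancelled by a choice of phases. Two lemmas are needed.

LEMMA 4.1. *Let $J$ be a set of $M$ real numbers, let $b_j>0$ for $j\in J$, and let $1\le\ell<M$. Suppose that*

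$$b_j^2P(j)^2<\frac12\sum_{i\in J}b_i^2P(i)^2 \tag{4.1}$$

*for all $j\in J$ and all nonzero real polynomials $P$ of degree less than $\ell$. Then there are complex numbers $\omega_j$ of modulus one such that $\sum_j\omega_jb_jP(j)=0$ for all such $P$.*

PROOF. Let $U\subset\mathbb R^J$ be the space of vectors $(b_jP(j))_j$. By (4.1), the projection onto $U$ of each coordinate vector has squared length less than $1/2$. A theorem of Saunderson, Chandrasekaran, Parrilo and Willsky [23] states that any subspace with this property lies in the kernel of a positive semidefinite matrix with unit diagonal. Write this matrix as $\sum_ky_ky_k^{\mathsf T}$ with $y_k\in U^\perp$.

Let $W(x)=\prod_{j\in J}(x-j)$. By Lagrange interpolation and a dimension count, $U^\perp$ consists of the vectors

$$\Bigl(\frac{B(j)}{b_jW'(j)}\Bigr)_{j\in J},\qquad B\text{ real},\ \deg B\le M-1-\ell .$$

Let $B_k$ correspond to $y_k$. The polynomial $\sum_kB_k^2$ is nonnegative on $\mathbb R$, so it equals $|B|^2$ there for a complex polynomial $B$ of degree at most $M-1-\ell$. Put $\omega_j=B(j)/(b_jW'(j))$. The real and imaginary parts of $\omega$ lie in $U^\perp$, and $|\omega_j|^2=\sum_ky_k(j)^2=1$. □

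LEMMA 4.2. *Let $\pi$ be the binomial law with parameters $2h$ and $p\in(0,1)$, where $h$ is an integer. If $1\le\ell\le h/4$ and $P$ is a nonzero real polynomial of degree less than $\ell$, then*

$$\pi(h)P(h)^2<\frac12\sum_k\pi(k)P(k)^2 .$$

PROOF. The Ehrenfest operator

$$\mathcal Lg(k)=p(2h-k)[g(k)-g(k+1)]+(1-p)k[g(k)-g(k-1)]$$

is self-adjoint on $L^2(\pi)$. It has an eigenvector of eigenvalue $j$ which is a polynomial of degree $j$, for $j=0,\ldots,2h$.

Consider its spectral measure at the normalized indicator of the point $h$. The supremum over $P$ of $\pi(h)P(h)^2/\sum_k\pi(k)P(k)^2$ is the mass that this measure gives to $[0,\ell-1]$. The measure has mean $h$ and variance

$$\sigma^2=2p(1-p)h(h+1)\le h(h+1)/2<(h-\ell+1)^2 .$$

By Cantelli's inequality, the mass is at most $\sigma^2/(\sigma^2+(h-\ell+1)^2)<1/2$. □

PROOF OF THEOREM 1.6. Let $t=d-1$, $\ell=\lfloor cd\rfloor$, $s=d-\ell$ and $n=ds$, where $c$ is small and $d$ is large. Then $t/2<s\le t$. Write $|k\rangle$ for the basis vector with $k$ 1's. Let

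$$\psi_0=\sum_{j\text{ even}}\gamma_j|js\rangle,\qquad\psi_1=\sum_{j\text{ odd}}\gamma_j|js\rangle,\qquad|\gamma_j|^2=2^{1-d}\binom dj,$$

where $0\le j\le d$. These vectors are orthonormal.

It is enough to test the operators $A=|y+\sigma\rangle\langle y|$ on $S_t$ with $\sigma\ge0$, since the others are their adjoints. Such an operator raises $k$ by $\sigma$. With $(x)_i$ denoting a falling factorial, a direct count shows that $\langle k+\sigma|A\otimes I|k\rangle$ is a multiple, independent of $k$, of

$$\sqrt{(k+\sigma)_\sigma(n-k)_\sigma}\;\,(k)_y\,(n-k-\sigma)_{t-\sigma-y}.$$

The part outside the square root is a polynomial of degree $t-\sigma$ in $k$.

Since $2s>t$, only $\sigma=0$ and $\sigma=s$ matter. For $\sigma=0$, the code condition holds because $\sum_j(-1)^j\binom djP(j)=0$ whenever $\deg P<d$. For $\sigma=s$, put

$$b_j^2=\binom dj\binom d{j+1}\prod_{i=1}^s(js+i)\bigl((d-1-j)s+i\bigr),\qquad0\le j\le d-1,$$

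and let $\omega_j$ be the phase of $\bar\gamma_{j+1}\gamma_j$. These phases can be prescribed freely. The code condition is that $\sum_{j\in J}\omega_jb_jP(j)=0$ for $\deg P<\ell$, where $J$ is either of the two parity classes in $\{0,\ldots,d-1\}$. By Lemma 4.1, it remains to verify (4.1) for each class.

Case 1: $|j-d/2|\le d/4$. The formula for $b_i$ shows that the second differences of $\log b_i^2$, with step two, are at most $C_0/d$ in absolute value for $d/8\le i\le7d/8$. Here $C_0\ge16$ is an absolute constant. Let $h=\lfloor d/C_0\rfloor$. Then there is a real $\lambda$ such that, for $|i|\le h$,

$$\frac{b_{j+2i}^2}{b_j^2}\ge e^{\lambda i-i^2/(2h)}\ge e^{\lambda i}\binom{2h}{h+i}\Big/\binom{2h}{h}.$$

The last expression is $\pi(h+i)/\pi(h)$, where $\pi$ is the binomial law with $p/(1-p)=e^\lambda$. If $c$ is small, then $\ell\le h/4$, and Lemma 4.2 gives (4.1).

Case 2: $|j-d/2|>d/4$. The logarithm of the product over $i$ in $b_j^2$ is concave in $j$ and symmetric about $(d-1)/2$. Applying Stirling's formula to the two binomial coefficients, we therefore get

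$$b_j\le e^{-c_0d}\,b_i\qquad\text{for }0.4d\le i\le0.6d,$$

with an absolute constant $c_0>0$. Choose $\ell$ points of $J$ in this interval with common spacing $g=2\lfloor d/(12\ell)\rfloor\ge d/(12\ell)$. The Lagrange coefficients that express $P(j)$ through these points have absolute sum at most

$$\frac{(2d/g)^{\ell-1}}{(\ell-1)!}\le(24e)^\ell .$$

If $c$ is small, it follows that $|b_jP(j)|<\max_{i\in J,\,i\ne j}|b_iP(i)|$. This gives (4.1). □

**5. Pure finite extensions.** We will superpose product states placed on a net, and then correct their weights. The passage from a sampling inequality to positive weights is as in [18], and the use of a fixed point to get exact equality is suggested by [7].

The distance between unit vectors is $\delta(u,v)=\arccos|\langle u,v\rangle|$, and we identify vectors at distance zero. For a Hermitian operator $A$ on $S_t$, put $\|A\|_Q=\int|Q_A|\,du$. In Lemma 2.1 with $B=A$, all terms are nonnegative. Keeping only the last one gives

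$$\frac{\|A\|_{\rm op}^2}{4^tD_{2t}}\le\int Q_A^2\,du\le\|A\|_{\rm op}\|A\|_Q,\qquad\text{so that}\qquad\|A\|_{\rm op}\le4^tD_{2t}\|A\|_Q. \tag{5.1}$$

For nearby vectors we need a much better bound on the matrix elements of $A$.

LEMMA 5.1. *There are functions $H_\rho$, $\rho\ge0$, increasing in $\rho$, with $H_0=|Q_A|$ and $\int H_\rho\,du\le e^{2q^2t\rho}\|A\|_Q$, that have the following property. If $\delta(u,z)\le r$ and $\delta=\delta(u,v)\le\pi/4$, then*

$$|Q_A(u)-Q_A(z)|\le H_{2r}(z)-H_0(z),\qquad|\langle v^{\otimes t},Au^{\otimes t}\rangle|\le H_{2r+2\delta}(z).$$

PROOF. For a $q\times q$ matrix $Z$, let $\hat Z$ be the sum of its copies on the $t$ particles, and let $\partial_ZA=A\hat Z-\hat ZA$. Then

$$e^{\partial_Z}A=(e^{-Z})^{\otimes t}A\,(e^Z)^{\otimes t}.$$

Let $T_1,\ldots,T_{q^2}$ be a Hilbert–Schmidt orthonormal basis of the anti-Hermitian matrices, and write $\partial_a=\partial_{T_a}$.

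The function $f(x)=Q_A(e^{xT_a}u)$ is an exponential sum with frequencies in $[-2t,2t]$. The interpolation formula behind Bernstein's inequality ([5], Chapter 11) states that $f'(0)=\sum_kc_kf(x_k)$, where $\sum|c_k|=2t$ and the $c_k$ and the real points $x_k$ do not depend on $f$. Integrating over $u$ gives $\|\partial_aA\|_Q\le2t\|A\|_Q$. Hence

$$H_\rho(z)=\sum_{k\ge0}\frac{\rho^k}{k!}\sum_{a_1,\ldots,a_k}\bigl|Q_{\partial_{a_1}\cdots\partial_{a_k}A}(z)\bigr|$$

has the required integral.

Up to a phase, $u=e^Yz$ for an anti-Hermitian $Y$ with $\|Y\|_{\rm HS}\le2r$. Thus $Q_A(u)=Q_{e^{\partial_Y}A}(z)$. Expanding $Y$ in the basis $T_a$ gives the first inequality.

Again up to a phase, $v=(u+\tau u')\cos\delta$, where $u'$ is a unit vector orthogonal to $u$ and $\tau=\tan\delta\le2\delta$. For $Z=-\tau|u\rangle\langle u'|$, we have $e^Zu=u$ and $(e^{-Z})^*u=u+\tau u'$. Therefore

$$|\langle v^{\otimes t},Au^{\otimes t}\rangle|\le\bigl|Q_{e^{\partial_Z}A}(u)\bigr|=\bigl|Q_{e^{\partial_Y}e^{\partial_Z}A}(z)\bigr| .$$

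The coefficients of $Y$ and $Z$ in the basis $T_a$ have modulus at most $2r$ and $2\delta$, respectively. Expanding both exponentials and using the binomial theorem gives the second inequality. □

PROOF OF THEOREM 1.8. Constants $C_q$ may change from line to line. Choose $\eta>0$ with $e^{4q^2\eta}-1\le1/100$ and put $r=\eta/t$. Let $u_1,\ldots,u_M$ be a maximal set with mutual distances at least $r$. Let $\Omega_i$ be its Voronoi cells, and let $m_i=\int_{\Omega_i}\varphi\,du$.

Each cell contains an open ball of radius $r/2$ and lies in a ball of radius $r$. A ball of radius $x\le\pi/2$ has measure $\sin^{2q-2}x$. So all the $m_i$ and all the measures $|\Omega_i|$ are within a factor $C_q$ of each other, and $M\le C_qt^{2q-2}$. Moreover, for $k\ge1$, at most $C_qk^{2q-2}$ of the points lie within distance $(k+1)r$ of any one of them.

By Lemma 5.1,

$$\sum_i\int_{\Omega_i}|Q_A(u_i)-Q_A(z)|\,dz\le\|A\|_Q/100 .$$

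Since $1/2\le\varphi\le2$, it follows that

$$\Bigl|\sum_im_iQ_A(u_i)-\int Q_A\varphi\,du\Bigr|\le\frac{\|A\|_Q}{50},\qquad\sum_im_i|Q_A(u_i)|\ge\frac{\|A\|_Q}{3}. \tag{5.2}$$

For $\theta\in[-1,1]^M$, put $w_i=m_i(1+\theta_i)$ and $\psi_\theta=\sum_i\sqrt{w_i}\,u_i^{\otimes n}$. Then

$$\langle\psi_\theta,(A\otimes I)\psi_\theta\rangle=\sum_iw_iQ_A(u_i)+R_\theta(A), \tag{5.3}$$

where

$$R_\theta(A)=\sum_{i\ne j}\sqrt{w_iw_j}\,\langle u_j,u_i\rangle^{n-t}\langle u_j^{\otimes t},Au_i^{\otimes t}\rangle .$$

Assume that $n\ge2t$. Consider first a pair at distance $\delta\le\pi/4$, with $kr\le\delta<(k+1)r$. Lemma 5.1 gives

$$\sqrt{w_iw_j}\,|\langle u_j^{\otimes t},Au_i^{\otimes t}\rangle|\le C_q\int_{\Omega_i}H_{(2k+4)r}(z)\,dz .$$

Since $\cos\delta\le e^{-\delta^2/2}$, these pairs contribute at most

$$C_q\sum_{k\ge1}k^{2q-2}\exp\Bigl(-\frac{nk^2\eta^2}{4t^2}+2q^2(2k+4)\eta\Bigr)\|A\|_Q$$

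to $|R_\theta(A)|$. By (5.1), the remaining pairs contribute at most $2M\,2^{-n/4}\,4^tD_{2t}\|A\|_Q$. Both coefficients of $\|A\|_Q$ tend to zero as $n/t^2\to\infty$, uniformly in $t$. Hence $|R_\theta(A)|\le\|A\|_Q/50$ when $n\ge C_qt^2$.

Now consider the real linear functional

$$L_\theta(A)=\int Q_A\varphi\,du-\sum_im_iQ_A(u_i)-R_\theta(A)$$

on the Hermitian operators. By (5.2), $|L_\theta(A)|\le\sum_im_i|Q_A(u_i)|$. The Hahn–Banach theorem shows that

$$\Phi(\theta)=\Bigl\{\theta'\in[-1,1]^M:\ \sum_im_i\theta_i'Q_A(u_i)=L_\theta(A)\text{ for all }A\Bigr\}$$

is nonempty. This set is convex, and $\Phi$ has a closed graph because $L_\theta$ is continuous in $\theta$. Kakutani's theorem gives a point with $\theta\in\Phi(\theta)$. For this $\theta$, the right side of (5.3) equals $\int Q_A\varphi\,du=\operatorname{Tr}(A\rho)$ for all $A$. Taking $A=\Pi_t$ shows that $\psi_\theta$ is a unit vector, and its $t$-marginal is $\rho$.

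For the converse, suppose that $\psi\in S_n$ has $t$-marginal $\Pi_t/D_t$, and let $s=\lfloor t/2\rfloor$. For any operator $A$ on $S_s$, let $\tilde A$ be the average of its copies on all sets of $s$ particles. It preserves $S_n$, and its restriction to $S_n$ satisfies $Q_{\tilde A}=Q_A$. So this restriction is nonzero when $A\ne0$.

The operator $\tilde A^*\tilde A$ is a sum of operators each acting on at most $t$ particles. By (2.1), the state $\Pi_n/D_n$ has the same $t$-marginal as $\psi$. Hence

$$\|\tilde A\psi\|^2=\operatorname{Tr}(\tilde A^*\tilde A\,\Pi_n)/D_n>0\qquad\text{for }A\ne0 .$$

The map $A\mapsto\tilde A\psi$ is therefore injective, and $D_s^2\le D_n$. With $m=q-1$, this gives $(s+m)^2\le em(n+m)$, and so $n\ge c_qt^2$. □
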